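# A short proof of the Geller–Pesenson theorem on band-limited localized Parseval frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geller and Pesenson constructed band-limited, highly localized Parseval frames on compact homogeneous manifolds. They showed that the frame coefficients characterize the Besov spaces $B_p^{\alpha q}$, defined by charts, for all $\alpha\in\mathbb R$ and $0<p,q\le\infty$. We give a short, self-contained proof. Localization comes from a weighted integration by parts, the cubature weights from a geometric series, and both Besov inequalities from a single matrix estimate.

## 1. The theorem and its background

### Setting

Let a compact Lie group $G$ act smoothly and transitively on a compact connected manifold $M$ of dimension $n\ge1$, with invariant measure $\mu$. Let $d(x,y)$ be the distance of any Riemannian metric on $M$.

An orthonormal basis of the Lie algebra, for an $\mathrm{Ad}(G)$-invariant inner product, gives real vector fields $D_i$ on $M$. They are skew-symmetric in $L^2(\mu)$ and span every tangent space. The Casimir operator
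$$L=-\sum_iD_i^2$$
commutes with the action of $G$, hence with each $D_i$. It is elliptic, so $L^2$ has an orthonormal basis of smooth real eigenfunctions, with eigenvalues $0=\lambda_0<\lambda_1\le\dots\to\infty$. Let $E_\omega$ be the span of those with eigenvalue at most $\omega$, and let $P$ be the projection onto the constants.

Fix $a>1$ and a smooth function $f$, supported in $[a^{-2},a^4]$, with
$$\sum_{j\in\mathbb Z}|f(a^{-2j}\lambda)|^2=1\qquad(\lambda>0).$$
Put $t_j=a^{-j}$, and fix an integer $\Omega$ such that $f(t_j^2L)=0$ for $j<\Omega$. Throughout, $j\ge\Omega$ and $0<t\le t_\Omega$. For $h\in C_c^\infty(\mathbb R)$, let $K^h_t(x,y)$ be the kernel of $h(t^2L)$. It is a finite sum of products of eigenfunctions, and is symmetric in $x,y$.

A *$\rho$-lattice* is a set $\{x_k\}\subset M$ such that the balls $B(x_k,\rho/4)$ are disjoint and the balls $B(x_k,\rho/2)$ cover $M$. Any maximal $\rho/2$-separated set is one.

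We use the standard definition of Besov spaces by charts, as in [GP]. Put $s_\nu=2^{-\nu}$ for $\nu\ge0$. Take real $\theta_0,\theta\in C_c^\infty(\mathbb R^n)$, supported in $\{|\xi|\le2\}$ and $\{1/2\le|\xi|\le2\}$ respectively, such that $\sum_{\nu\ge0}\theta_\nu^2=1$, where $\theta_\nu(\xi)=\theta(s_\nu\xi)$ for $\nu\ge1$. For a chart $\chi:U\to\mathbb R^n$, a function $\eta\in C_c^\infty(U)$ and a distribution $F$ on $M$, set
$$\Delta_\nu^\eta F=\check\theta_\nu*\big((\eta F)\circ\chi^{-1}\big).$$
This is a Schwartz function on $\mathbb R^n$. Fix a finite partition of unity $\{\zeta\}$ subordinate to charts. The space $\mathbf B=B_p^{\alpha q}(M)$, and the space $\mathbf b=\mathbf b_p^{\alpha q}$ of sequences $c=(c_{jk})$, are defined by the quasi-norms
$$\|F\|_{\mathbf B}=\sum_\zeta\Big\|\big(s_\nu^{-\alpha}\|\Delta_\nu^\zeta F\|_{L^p}\big)_\nu\Big\|_{\ell^q},\qquad
\|c\|_{\mathbf b}=\Big\|\big(t_j^{\,n/p-\alpha}\|c_j\|_{\ell^p}\big)_j\Big\|_{\ell^q},$$
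where $c_j=(c_{jk})_k$. As usual, other admissible cutoffs $\theta_\nu$ give the same space [Tr].

Constants in $\lesssim$ and $\asymp$ may depend on the fixed data, on $\alpha,p,q$, and on orders of differentiation and decay. They never depend on scales, points, $F$ or $c$.

### Statement

**Theorem** (Geller–Pesenson [GP, Section 8]). *There is $a_0>0$ with the following property. For each $j\ge\Omega$ let $\{x_{jk}\}_k$ be any $\rho_j$-lattice, where $\rho_j\le a_0t_j$ and $\rho_j\asymp t_j$. Put*
$$\varphi_{jk}(y)=\overline{K^f_{t_j}(x_{jk},y)}.$$

**(i) Band limitation, covariance and localization.** *Each $\varphi_{jk}$ lies in $E_{a^{2j+4}}$ and has mean zero. If $g\in G$ and $gx_{jk}=x_{jk'}$, then $\varphi_{jk'}(gy)=\varphi_{jk}(y)$. For every smooth differential operator $\mathcal Y$ of order $m$ and every $N$,*
$$|\mathcal Y\varphi_{jk}(y)|\lesssim t_j^{-n-m}\big(1+d(x_{jk},y)/t_j\big)^{-N}.$$

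**(ii) Parseval property.** *There are weights $b_{jk}\asymp\rho_j^n$ such that $\{\sqrt{b_{jk}}\,\varphi_{jk}\}$ is a Parseval frame for $(1-P)L^2$. Every distribution $F$ satisfies*
$$F=PF+\sum_{j,k}b_{jk}\langle F,\varphi_{jk}\rangle\varphi_{jk}\quad\text{in }\mathcal D'(M).\tag{1}$$

**(iii) Besov spaces.** *For all $\alpha\in\mathbb R$ and $0<p,q\le\infty$, the maps*
$$\tau F=(\langle F,\varphi_{jk}\rangle)_{j,k},\qquad \sigma c=\sum_{j,k}b_{jk}c_{jk}\varphi_{jk}$$
*are bounded, $\tau:\mathbf B\to\mathbf b$ and $\sigma:\mathbf b\to\mathbf B\cap\ker P$, and $\sigma\tau=1-P$. A distribution $F$ lies in $\mathbf B$ if and only if $\tau F\in\mathbf b$. If $PF=0$, then $\|F\|_{\mathbf B}\asymp\|\tau F\|_{\mathbf b}$.*

**(iv) Convergence.** *For $c\in\mathbf b$ and $F\in\mathbf B$, the series $\sigma c$ and (1) converge in $\mathbf B$ if $q<\infty$. If $q=\infty$, they converge in $\mathcal D'$ and in every $B_p^{\alpha'q'}$ with $\alpha'<\alpha$.*

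This covers the choice $\rho_j=a_0(4(\dim G)a^{2j+4}+1)^{-1/2}$ made in [GP]. Since $b_{jk}\asymp t_j^n$, the boundedness and convergence of $\sigma$ also hold for the series $\sum a^{-jn}c_{jk}\varphi_{jk}$. The theorem therefore contains the frame construction and parts (a)–(d) of [GP, Theorem 8.1], with two corrections:

- The constant term in (1) is $PF$. This agrees with the term printed in [GP] when $\mu(M)=1$.
- [GP] asserts norm convergence also for $q=\infty$. That assertion is false, as we show in Section 5.

### Previous proofs

The Euclidean model is due to Frazier and Jawerth [FJ], and the case of the sphere to Narcowich, Petrushev and Ward [NPW1, NPW2]. I know two routes to the general theorem.

The first is that of [GP], surveyed in [FFP]. It takes localization from [GM1], where the proof uses pseudodifferential functional calculus, Weyl's law and the wave equation. It derives cubature from sampling inequalities. It obtains the Besov estimates from three lemmas of [GM2], which rest on [FJ] and on a theorem of Seeger and Sogge [SS].

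The second is the much more general theory of Coulhon, Kerkyacharian and Petrushev [CKP, KP]. It starts from Gaussian and Hölder bounds for the heat kernel. It then develops a functional calculus, a sampling theorem, cubature and maximal inequalities. Its Besov spaces are defined spectrally, so identifying them with the chart spaces is a further step. That step is supplied by [SS], or by interpolation in a restricted range of indices [NRT].

For the separate ingredients, the shortest arguments I know are the following. Localization follows from finite propagation speed [CGT]. Positive cubature follows from Marcinkiewicz–Zygmund inequalities and an extension theorem of Hahn–Banach type [MNW, FM]. The route from sampling inequalities to cubature is still used in current work, such as [Bu].

### What is new

The contribution is the proof. Apart from the spectral facts above, it uses only elementary Fourier analysis and Sobolev's inequality on a Euclidean ball.

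1. **No sampling inequality on $M$ is needed.** The cubature weights are given by an explicit geometric series, from which both exactness and positivity can be read off.
2. **No theory of function spaces attached to $L$ is needed.** We compare the frame directly with the operators $\Delta_\nu^\zeta$ that define $\mathbf B$. One matrix estimate gives synthesis, and its transpose gives analysis. This removes the Seeger–Sogge theorem, atomic decompositions, interpolation and maximal theorems.
3. **No heat kernel, wave equation or pseudodifferential operator is needed.** Localization uses only the bounded operator $(1+t^2L)^{-1}$.

The individual devices are classical. Exponentially weighted resolvent bounds are due to Combes and Thomas [CT]; see [GK] for their use in kernel estimates. Fourier expansion in a bounded operator goes back to Dixmier [Di]. The passage from $L^2$ bounds to pointwise bounds follows [CGT]. The series for the weights is a dual form of the iterative reconstruction method of Feichtinger and Gröchenig [FG]. Lemma 5 is an almost-orthogonality estimate in the spirit of [FJ]. Lemmas 3 and 4 are known, and we include short proofs.

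## 2. Localization

For a word $I=(i_1,\dots,i_m)$ put $(tD)_I=t^mD_{i_1}\cdots D_{i_m}$. Since the $D_i$ span the tangent spaces, every differential operator of order $m$ is a combination, with smooth coefficients, of products of at most $m$ of them. Rescaling the Euclidean Sobolev inequality in charts therefore gives
$$|v(x)|\lesssim t^{-n/2}\sum_{|I|\le n}\|(tD)_Iv\|_{L^2(B(x,t))}.\tag{2}$$
Also $\mu(B(x,t))\asymp t^n$, and the upper bound holds for all radii. Hence
$$\int_M(1+d(x,y)/t)^{-n-1}\,d\mu(x)\lesssim t^n.\tag{3}$$

**Lemma 1.** *For every $h\in C_c^\infty(\mathbb R)$, every word $I$ and every $N$,*
$$|(tD)_IK^h_t(x,y)|\lesssim t^{-n}(1+d(x,y)/t)^{-N},$$
*where $(tD)_I$ acts in either variable.*

*Proof.* Fix $x,y$. Put $\Lambda=d(x,y)/t$, $B_x=B(x,t)$, $B_y=B(y,t)$ and $R=(1+t^2L)^{-1}$. Write $|Dv|^2=\sum_i|D_iv|^2$.

*Step 1: a weighted bound.* Let $w=\exp(\kappa\,d(\cdot,y)/t)$. This function is Lipschitz. We fix $\kappa>0$, independent of $t$ and $y$, so small that $t|Dw|\le w/2$ almost everywhere. Let $u$ be a finite sum of eigenfunctions and let $v=Ru$. Integration by parts gives
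$$\begin{aligned}
\|wu\|_2\|wv\|_2\ \ge\ \operatorname{Re}\int u\bar vw^2
&=\int(|v|^2+t^2|Dv|^2)w^2+2t^2\operatorname{Re}\int w\bar v\sum_iD_iw\,D_iv\\
&\ge\frac12\int(|v|^2+t^2|Dv|^2)w^2,
\end{aligned}$$
because the cross term is at most $\int t|v||Dv|w^2$ in absolute value. By density, $R$ and all $tD_iR$ have norm at most $2$ on $L^2(w^2\mu)$. The same computation with $w=1$ gives the same bound on $L^2(\mu)$.

*Step 2: an off-diagonal bound.* Let $m=|I|$. Since $h$ has compact support, there is $\psi\in C_c^\infty(\mathbb R)$ with $\psi(\lambda)=\lambda^{-m}h(\lambda^{-1}-1)$ on $(0,1]$. Write $\psi(\lambda)=\int\gamma(\xi)e^{i\xi\lambda}d\xi$, with $\gamma$ a Schwartz function. The $D_i$ commute with $R$, so
$$(tD)_Ih(t^2L)=S\psi(R)=\int_{\mathbb R}\gamma(\xi)\,Se^{i\xi R}\,d\xi,\qquad S=(tD_{i_1}R)\cdots(tD_{i_m}R).$$
The operator $e^{i\xi R}$ is unitary on $L^2(\mu)$. By its power series, it has norm at most $e^{2|\xi|}$ on $L^2(w^2\mu)$. Since $w\le e^\kappa$ on $B_y$ and $w\ge e^{\kappa(\Lambda-1)}$ on $B_x$,
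$$\|1_{B_x}Se^{i\xi R}1_{B_y}\|_{2\to2}\lesssim\min\big(1,e^{2|\xi|-\kappa\Lambda}\big).$$
Splitting the integral at $|\xi|=\kappa\Lambda/4$, we obtain, for every word $I$,
$$\|1_{B_x}(tD)_Ih(t^2L)1_{B_y}\|_{2\to2}\lesssim e^{-\kappa\Lambda/2}+\int_{|\xi|>\kappa\Lambda/4}|\gamma|\ \lesssim\ (1+\Lambda)^{-N}.\tag{4}$$

*Step 3: the pointwise bound.* Let $k$ be the kernel of $A=(tD)_Ih(t^2L)$. By the symmetry of $K_t^h$, it suffices to bound $k(x,y)$. Each operator $(tD)_{I'}A(tD)_{I''}^*$ has, up to sign, the same form as $A$, and so satisfies (4). For $v\in C_c^\infty(B_y)$, apply (2) at $x$ to the function $A(tD)_{I''}^*v$. This gives
$$\Big|\int v\cdot(tD)_{I''}[k(x,\cdot)]\,d\mu\Big|\lesssim t^{-n/2}(1+\Lambda)^{-N}\|v\|_2 .$$
Hence $\|(tD)_{I''}[k(x,\cdot)]\|_{L^2(B_y)}\lesssim t^{-n/2}(1+\Lambda)^{-N}$ for every $I''$. Applying (2) at $y$ to $k(x,\cdot)$ finishes the proof. ∎

**Proof of (i).** The estimate follows from Lemma 1. Band limitation and mean zero follow from the support of $f$. Since $L$ commutes with $G$, we have $K_t^f(gx,gy)=K_t^f(x,y)$, which gives covariance. ∎

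We record one consequence. For each integer $m\ge0$,
$$\varphi_{jk}=(t_j^2L)^m\tilde\varphi_{jk},\tag{5}$$
where $\tilde\varphi_{jk}$ is built from $\lambda^{-m}f(\lambda)$ in place of $f$. By Lemma 1, $\tilde\varphi_{jk}$ also satisfies the estimate in (i).

## 3. The Parseval frame

**Lemma 2 (cubature).** *There is $a_0\in(0,1]$ such that, for $\rho\le a_0t$, every $\rho$-lattice $\{x_k\}$ has weights $b_k\asymp\rho^n$ with*
$$\int v\,d\mu=\sum_kb_kv(x_k)\qquad(v\in E_{4a^4/t^2}).$$

*Proof.* Let $\pi(x)$ be the lattice point nearest to $x$, with ties broken by a fixed ordering. The cell $V_k=\pi^{-1}(x_k)$ lies between $B(x_k,\rho/4)$ and $B(x_k,\rho/2)$, so $\mu(V_k)\asymp\rho^n$.

Fix a real $h\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,4a^4]$. The real kernel $H=K_t^h$ reproduces $E_{4a^4/t^2}$. Define
$$T\beta(y)=\int\big[H(\pi(x),y)-H(x,y)\big]\beta(x)\,d\mu(x).$$
By Lemma 1 and the mean value theorem, the bracket is $O\big((\rho/t)\,t^{-n}(1+d(x,y)/t)^{-n-1}\big)$. By (3), $T$ has norm $O(\rho/t)$ on $L^\infty$. Choose $a_0$ so that this norm is at most $1/3$, and put
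$$\beta=\sum_{m\ge0}(-T)^m1,\qquad b_k=\int_{V_k}\beta\,d\mu.$$
Then $\frac12\le\beta\le\frac32$, so $b_k\asymp\rho^n$. Also $\beta+T\beta=1$. For $v\in E_{4a^4/t^2}$, Fubini's theorem now gives
$$\int v=\int v\beta+\int v\,T\beta=\int v\beta+\int(v\circ\pi-v)\beta=\sum_kb_kv(x_k).\qquad∎$$

**Lemma 3 (products).** *If $u,v\in E_\omega$, then $uv\in E_{4\omega}$.*

*Proof.* On the finite-dimensional Hilbert space $E_\omega\otimes E_\omega$, consider the skew-adjoint operators $\tilde D_i=D_i\otimes1+1\otimes D_i$, and put $\tilde L=-\sum_i\tilde D_i^2$. For every tensor $W$,
$$\langle\tilde LW,W\rangle=\sum_i\|\tilde D_iW\|^2\le2\langle(L\otimes1)W,W\rangle+2\langle(1\otimes L)W,W\rangle\le4\omega\|W\|^2.$$
So $u\otimes v$ is a sum of eigenvectors of $\tilde L$ with eigenvalues at most $4\omega$. By the Leibniz rule, the multiplication map $u\otimes v\mapsto uv$ intertwines $\tilde D_i$ with $D_i$, hence $\tilde L$ with $L$. It therefore maps these eigenvectors into $E_{4\omega}$. ∎

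**Proof of (ii).** Take the weights $b_{jk}$ from Lemma 2 with $t=t_j$. For distributions $F$ and $v$, the functions $f(t_j^2L)F$ and $\overline{f(t_j^2L)v}$ lie in $E_{a^4/t_j^2}$. Moreover $(f(t_j^2L)F)(x_{jk})=\langle F,\varphi_{jk}\rangle$. Lemmas 2 and 3 give
$$\sum_kb_{jk}\langle F,\varphi_{jk}\rangle\overline{\langle v,\varphi_{jk}\rangle}=\langle f(t_j^2L)F,f(t_j^2L)v\rangle=\langle F,|f|^2(t_j^2L)v\rangle.\tag{6}$$
For $v\in L^2$ we have $\sum_j|f|^2(t_j^2L)v=(1-P)v$ in $L^2$. Taking $F=v$ and summing (6) over $j$ proves the Parseval identity.

Next, (5) and (3) give $|\langle v,\varphi_{jk}\rangle|\lesssim t_j^{2m}\|L^mv\|_\infty$ for smooth $v$ and every $m$. Level $j$ has $O(t_j^{-n})$ points. Hence $\sigma c$ converges absolutely in $\mathcal D'$, to a distribution of mean zero, whenever $\max_k|c_{jk}|$ grows at most like a power of $1/t_j$. This applies to every $c\in\mathbf b$. By (i), it also applies to $c=\tau F$ for every distribution $F$, since $F$ has finite order.

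Finally, for smooth $v$ the series $\sum_j|f|^2(t_j^2L)v$ converges in $C^\infty$. This follows from (2), because the $D_i$ commute with the operators $|f|^2(t_j^2L)$. Summing (6) over $j$ gives $\langle\sigma\tau F,v\rangle=\langle F,(1-P)v\rangle$, which is (1). ∎

## 4. Besov spaces

Fix $\alpha,p,q$ and put $r=\min(1,p,q)$. Then $\|\cdot\|_{\ell^p}^r$ is subadditive. We use *Schur's test* in the following form. If a nonnegative matrix $(A_{kl})$ is such that all row and column sums of $(A_{kl}^r)$ are at most $C^r$, then it has norm at most $C$ on $\ell^p$. For $p\ge1$ this follows from Hölder's inequality. For $p<1$ it follows from $(\sum x_l)^p\le\sum x_l^p$.

Let $\mathcal Q_\nu$ be the standard grid of cubes of side $s_\nu$ in $\mathbb R^n$. The next lemma is the classical Plancherel–Pólya inequality.

**Lemma 4.** *Let $u$ be a Schwartz function on $\mathbb R^n$ with Fourier support in $\{|\xi|\le2/s_\nu\}$. Put $u^*(Q)=\sup_Q|u|$ for $Q\in\mathcal Q_\nu$. Then $\|u\|_{L^p}\asymp s_\nu^{n/p}\|u^*\|_{\ell^p}$.*

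*Proof.* By scaling, assume $s_\nu=1$. Clearly $\|u\|_{L^p}\le\|u^*\|_{\ell^p}<\infty$. Put $e(Q)=\int_Q|u|$. Since $u$ is reproduced by convolution with a fixed Schwartz function,
$$u^*(Q)\lesssim\sum_{Q'}(1+\operatorname{dist}(Q,Q'))^{-N}e(Q')$$
for every $N$. Schur's test gives $\|u^*\|_{\ell^p}\lesssim\|e\|_{\ell^p}$.

If $p\ge1$, then $\|e\|_{\ell^p}\le\|u\|_{L^p}$. If $p<1$, then $e(Q)\le u^*(Q)^{1-p}\int_Q|u|^p$, and Hölder's inequality gives $\|e\|_{\ell^p}\le\|u^*\|_{\ell^p}^{1-p}\|u\|_{L^p}^p$. In both cases $\|u^*\|_{\ell^p}\lesssim\|u\|_{L^p}$. ∎

Put $\varepsilon_{\nu j}=\min(s_\nu/t_j,\ t_j/s_\nu)$.

**Lemma 5.** *Fix a chart $\chi:U\to\mathbb R^n$ and $\eta\in C_c^\infty(U)$. Define the matrix*
$$A^{\nu j}_{Qk}=t_j^n\sup_Q|\Delta_\nu^\eta\varphi_{jk}|\qquad(Q\in\mathcal Q_\nu).$$
*For every $N_0$, both $A^{\nu j}$ and its transpose have norm $O(\varepsilon_{\nu j}^{N_0})$ on $\ell^p$.*

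*Proof.* Write $s,t,\varepsilon$ for $s_\nu,t_j,\varepsilon_{\nu j}$. Put $\bar s=\max(s,t)$ and $Z=\operatorname{supp}\eta$. Let $J$ be the smooth positive density of $\mu$ in the chart. Then
$$\Delta_\nu^\eta\varphi_{jk}(z)=\int_{\mathbb R^n}\check\theta_\nu(z-z')\,(\eta\varphi_{jk})(\chi^{-1}z')\,dz'=\int_M\check\theta_\nu(z-\chi(y))\frac{\eta(y)}{J(y)}\,\varphi_{jk}(y)\,d\mu(y).$$
Fix $m$. We move $2m$ derivatives from the factor with the finer scale to the factor with the coarser scale.

- If $t\le s$, insert (5) in the second integral and move $(t^2L)^m$ to the other factor. Each derivative costs $O(1/s)$.
- If $s<t$ and $\nu\ge1$, write $\check\theta_\nu=(-s^2\nabla^2)^m[s^{-n}\gamma(\cdot/s)]$, where $\gamma$ is the Schwartz function with Fourier transform $|\xi|^{-2m}\theta(\xi)$. In the first integral, move $(-s^2\nabla^2)^m$ to the other factor. By (i), each derivative costs $O(1/t)$.
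- If $s<t$ and $\nu=0$, then $1<t\le t_\Omega$. So $\varepsilon\asymp1$, and nothing needs to be moved.

In every case, for every $N$,
$$\begin{aligned}
t^n|\Delta_\nu^\eta\varphi_{jk}(z)|&\lesssim\varepsilon^{2m}\int_Zs^{-n}\Big(1+\frac{|z-\chi(y)|}s\Big)^{-N-n-1}\Big(1+\frac{d(y,x_{jk})}t\Big)^{-N}d\mu(y).
\end{aligned}$$
The integral of $s^{-n}(1+|z-\chi(y)|/s)^{-n-1}$ over $Z$ is bounded. Therefore
$$A^{\nu j}_{Qk}\lesssim\varepsilon^{2m}(1+\delta_{Qk}/\bar s)^{-N},\qquad\delta_{Qk}=\inf_{z\in Q,\ y\in Z}\big(|z-\chi(y)|+d(y,x_{jk})\big).\tag{7}$$

We count the entries with $\delta_{Qk}<2^l\bar s$, for an integer $l\ge0$. The map $\chi$ is bi-Lipschitz on the compact set $Z$. So for fixed $k$, the cubes in question lie in a set of diameter $O(2^l\bar s)$. For fixed $Q$, so do the points $x_{jk}$ in question. The cubes have side $s$, and the points are separated by a distance $\gtrsim t$. Comparing volumes, each row and each column contains $O((2^l/\varepsilon)^n)$ such entries.

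Take $N>n/r$. By (7), every row and column sum of the $r$-th powers of the entries is
$$\lesssim\varepsilon^{2mr}\sum_{l\ge0}2^{-lNr}(2^l/\varepsilon)^n\lesssim\varepsilon^{2mr-n}.$$
Choose $m$ with $2m\ge N_0+n/r$ and apply Schur's test. ∎

**Proof of (iii).** For a distribution $F$ and a sequence $c$, put
$$X_\nu=s_\nu^{\,n/p-\alpha}\sum_\zeta\|(\Delta_\nu^\zeta F)^*\|_{\ell^p},\qquad Y_j=t_j^{\,n/p-\alpha}\|c_j\|_{\ell^p}.$$
Then $\|c\|_{\mathbf b}=\|Y\|_{\ell^q}$, and $\|F\|_{\mathbf B}\asymp\|X\|_{\ell^q}$ by Lemma 4. The row and column sums of $(\varepsilon_{\nu j})$ are bounded by geometric series. So this matrix and its transpose are bounded on $\ell^{q/r}$.

*Synthesis.* Let $c\in\mathbf b$ and $F=\sigma c$. The series converges in $\mathcal D'$, so $\Delta_\nu^\zeta F(z)$ may be computed term by term. Since $b_{jk}\lesssim t_j^n$,
$$(\Delta_\nu^\zeta F)^*(Q)\lesssim\sum_j\sum_kA^{\nu j}_{Qk}|c_{jk}|,$$
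where the matrices are those of Lemma 5 with $\eta=\zeta$. Take $\ell^p$ quasi-norms and $r$-th powers. Any fixed power of $s_\nu/t_j$ is absorbed by taking $N_0$ large, so
$$X_\nu^r\lesssim\sum_j\varepsilon_{\nu j}Y_j^r.$$
Hence $\|\sigma c\|_{\mathbf B}\lesssim\|c\|_{\mathbf b}$.

*Analysis.* Let $F\in\mathbf B$ and $c=\tau F$. For each $\zeta$, with chart $\chi:U\to\mathbb R^n$, choose a real $\eta\in C_c^\infty(U)$ equal to the density $J$ near $\operatorname{supp}\zeta$. Since $\sum\zeta=1$ and $\sum\theta_\nu^2=1$,
$$c_{jk}=\sum_\zeta\big\langle(\zeta F)\circ\chi^{-1},(\eta\varphi_{jk})\circ\chi^{-1}\big\rangle_{\mathbb R^n}=\sum_\zeta\sum_\nu\int_{\mathbb R^n}\Delta_\nu^\zeta F\ \overline{\Delta_\nu^\eta\varphi_{jk}}\,dz.$$
Splitting the integral into cubes gives, with the matrices belonging to these $\eta$,
$$|c_{jk}|\le\sum_\zeta\sum_\nu(s_\nu/t_j)^n\sum_{Q\in\mathcal Q_\nu}A^{\nu j}_{Qk}\,(\Delta_\nu^\zeta F)^*(Q).$$
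The bound for the transposes in Lemma 5 now gives, exactly as before,
$$Y_j^r\lesssim\sum_\nu\varepsilon_{\nu j}X_\nu^r.$$
Hence $\|\tau F\|_{\mathbf b}\lesssim\|F\|_{\mathbf B}$.

The identity $\sigma\tau=1-P$ is (1). Constants belong to $\mathbf B$, so $\tau F\in\mathbf b$ implies $F=PF+\sigma\tau F\in\mathbf B$. If $PF=0$, then
$$\|F\|_{\mathbf B}=\|\sigma\tau F\|_{\mathbf B}\lesssim\|\tau F\|_{\mathbf b}\lesssim\|F\|_{\mathbf B}.\qquad∎$$

**Proof of (iv).** Each level has finitely many points. So if $q<\infty$, the finite truncations of $c\in\mathbf b$ converge to $c$ in $\mathbf b$, even when $p=\infty$. If $q=\infty$, they converge in $\mathbf b_p^{\alpha'q'}$ for all $\alpha'<\alpha$ and all $q'$. Now apply the boundedness of $\sigma$. For (1), take $c=\tau F$. ∎

This completes the proof of the theorem.

## 5. Norm convergence fails for $q=\infty$

Let $q=\infty$, with $\alpha$ and $p$ arbitrary. Choose nonconstant eigenfunctions $u_1,u_2,\dots$ whose successive eigenvalues have ratio greater than $a^6$. The sequences $\tau u_i$ are nonzero by (ii), and they are supported on disjoint finite sets of levels.

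Normalize so that $\|\tau u_i\|_{\mathbf b}=1$. Then $c=\sum_i\tau u_i$ has $\|c\|_{\mathbf b}=1$. Hence $F=\sigma c=\sum_iu_i$ belongs to $\mathbf B$, and $\tau F=c$.

Any finite partial sum $v$ of the series $\sigma c$ is band-limited, so $\tau v$ has only finitely many nonzero entries. Therefore
$$\|F-v\|_{\mathbf B}\gtrsim\|c-\tau v\|_{\mathbf b}\ge1.$$
So the series $\sigma c$, which is the expansion (1) of $F$, does not converge in $\mathbf B$. The distinction made in (iv) is necessary.
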